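\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\We}{W^{\mathrm{eff}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Effective behavior of semisoft nematic elastomers\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the quasiconvex envelope of the semisoft energy of incompressible nematic elastomers in three dimensions and at finite strain. The result holds for any strength of the anisotropy imprinted at cross-linking, uniaxial or not. The polyconvex, quasiconvex and rank-one convex envelopes coincide. They equal the maximum of an explicit algebraic function over a finite-dimensional set, and they are attained by laminates of order at most two. For the standard uniaxial model we find three regimes: a solid one, one with simple stripe domains, and one with stripes within stripes. In the last, the effective energy has a closed form and depends only on the areal stretch of the planes normal to the imprinted director. We also obtain the effective energy of semisoft membranes, describe all optimal microstructures, and show that all their domains have the same energy density and the same deviatoric stress.
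\end{abstract}

\tableofcontents

\section{Introduction}

A nematic elastomer is a rubber whose chains carry rod-like mesogens. At low temperature the rods align along a director, and the network becomes longer along the director than across it. In the ideal theory of Bladon, Terentjev and Warner \cite{BTW93}, the network prefers no particular director. The director can then rotate, and the body can change shape, at no cost. Real monodomain samples remember the director they had when they were cross-linked. Stretched across that direction, they show a threshold followed by a sloping plateau in the stress. This behavior is called \emph{semisoft}. Verwey, Warner and Terentjev \cite{VWT96} accounted for it by one anisotropic term in the energy, and theirs has become the standard model; see \cite{WT03,BTW08,DT09}.

Neither energy is quasiconvex. The material lowers its energy by forming fine domains, and its macroscopic response is governed by the quasiconvex envelope. DeSimone and Dolzmann \cite{DD02} computed this envelope for the ideal energy. Their result was extended to other isotropic energies in \cite{Sil07,AD12}, and to membranes by Cesana, Plucinsky and Bhattacharya \cite{CPB15}. These works all use isotropy to reduce the problem to the principal stretches. The semisoft energy admits no such reduction. Conti, DeSimone and Dolzmann \cite{CDD02} relaxed a two-dimensional version of it, adapted to thin sheets. The small strain theory is treated in \cite{CDe11}, and Conti and Dolzmann \cite{CD18} computed relaxed nematic energies numerically by lamination. To our knowledge, the envelope in three dimensions has remained unknown, as has the answer to whether laminates attain it.

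In this paper we settle both questions. The method comes from \cite{CPB15} and \cite{DD02}. One bounds the energy from below by a convex, increasing function of norms of minors, which is polyconvex. One then matches this bound by lamination, and reads off the microstructure and the stress from the cases of equality. Without isotropy there is no single function to guess. We use instead a finite-dimensional family of such functions and select the best one for the given deformation gradient $F$. The optimality conditions turn out to say that, after a linear change of variables, $F$ is a soft deformation of an \emph{ideal} nematic elastomer. They also prescribe a material line and a material plane which the microstructure must deform uniformly. We construct a laminate that respects both constraints.

The main result is Theorem \ref{th:main}. It gives the envelope as a finite-dimensional maximum, for arbitrary anisotropy. Theorem \ref{th:uni} treats the standard uniaxial model. There, laminates of order two are needed only in an explicit region $\calL$, on which the envelope has a closed form. Theorem \ref{th:mem} gives the effective energy of membranes, allowing both wrinkling and out-of-plane directors. Theorem \ref{th:char} describes the optimal microstructures. In $\calL$ they resemble those of a smectic-C elastomer \cite{ACD07}, although the material has no layers. Theorem \ref{th:stress} identifies the effective stress.

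Section \ref{sec:pre} collects notation and Section \ref{sec:model} introduces the model. The envelope is computed in Section \ref{sec:eff} and specialized in Section \ref{sec:special}. Sections \ref{sec:char} and \ref{sec:stress} concern microstructure and stress.

\section{Preliminaries}\label{sec:pre}

We write $A:B=\Tr(A^TB)$, and $SL(3)$ for the matrices with determinant one. For symmetric matrices, $A\preceq B$ and $A\prec B$ mean that $B-A$ is positive semidefinite and positive definite, respectively. The largest eigenvalue of a symmetric matrix $A$ is $\lambda_{\max}(A)$, and the largest singular value of $F$ is $\lambda_M(F)$. For invertible $F$ we have $\cof F=(\det F)F^{-T}$. If $A\succ0$ and $m\in\R^3$, then
\begin{equation}\label{eq:cof}
\begin{aligned}
\det(A-m\otimes m)&=\det A-m\cdot(\cof A)m,\\
\cof(A-m\otimes m)&=\det(A-m\otimes m)\,A^{-1}+(\det A)\,A^{-1}m\otimes A^{-1}m .
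\end{aligned}
\end{equation}
A \emph{shear} of $F$ is a matrix $G=F(I+t\,a\otimes n)$ with $a\cdot n=0$. It satisfies
\begin{equation}\label{eq:shear}
\det G=\det F,\qquad Gs=Fs\ \text{ if } s\perp n,\qquad (\cof G)k=(\cof F)k\ \text{ if } k\perp a.
\end{equation}

A function is polyconvex if it is a convex function of the minors. We denote by $W^{pc}$ and $W^{rc}$ the polyconvex and rank-one convex envelopes of $W$, and we set
\[
W^{qc}(F)=\inf\Big\{\int_{(0,1)^3}W(F+\nabla u)\,dx:\ u\in W_0^{1,\infty}((0,1)^3,\R^3)\Big\}.
\]
Then $W^{pc}\le W^{qc}$ and $W^{pc}\le W^{rc}$, also for extended-valued $W$; see \cite{Dac08}. A laminate of order at most $j$ is a probability measure obtained from a Dirac mass by $j$ rounds of splitting atoms along rank-one segments, preserving barycenters. The average of $W$ over a laminate with barycenter $F$ is at least $W^{rc}(F)$.

To pass from laminates to volume-preserving maps we use a result of M\"uller and \v Sver\'ak \cite[Theorem 6.1]{MS99}. Let $F$ lie on a rank-one segment $[G_-,G_+]\subset SL(3)$ and let $\varepsilon>0$. Then on any bounded domain there is a piecewise affine Lipschitz map $u$ with boundary values $Fx$ and $\det\nabla u=1$, whose gradient is within $\varepsilon$ of the segment almost everywhere, and within $\varepsilon$ of $\{G_-,G_+\}$ outside a set of volume fraction $\varepsilon$. This can be iterated, since multiplying on the left by a matrix of $SL(3)$ close to $I$ takes laminates to nearby laminates. Hence, if $W$ is continuous on $SL(3)$ and $\nu$ is a laminate of finite order in $SL(3)$ with barycenter $F$,
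\begin{equation}\label{eq:MS}
W^{qc}(F)\le\max_{\supp\nu}W .
\end{equation}

\section{Model of semisoft nematic elastomers}\label{sec:model}

Let $e\in\mathbb S^2$ be the director at cross-linking and $n\in\mathbb S^2$ the current director. Let $\ell_n=I+(r-1)n\otimes n$, with $r>1$, be the step-length tensor. The energy of \cite{VWT96} is
\[
W^e(F,n)=\frac\mu2\Big(\Tr(\ell_eF^T\ell_n^{-1}F)+\vartheta\,|(I-e\otimes e)F^Tn|^2\Big),\qquad F\in SL(3).
\]
Here $\mu$ is the shear modulus and $\vartheta\in[0,1-1/r)$ is the semisoftness parameter. The ideal material has $\vartheta=0$. Define $B\succ0$ by $B^2=(1-1/r)\ell_e-\vartheta(I-e\otimes e)$. Then $W^e=\frac\mu2(\Tr(F\ell_eF^T)-|BF^Tn|^2)$, so that
\[
\min_nW^e(F,n)=\frac\mu2(\det B)^{2/3}\,W\big(FB/(\det B)^{1/3}\big),
\]
where $M=B^{-1}\ell_eB^{-1}$ and
\begin{equation}\label{eq:W}
W(F)=\begin{cases}F^TF:M-\lambda_M(F)^2=\displaystyle\min_{|m|=1}F^TF:(M-m\otimes m)&\text{if }F\in SL(3),\\ +\infty&\text{otherwise.}\end{cases}
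\end{equation}
Explicitly,
\begin{equation}\label{eq:uni}
M=\alpha\,e\otimes e+\beta\,(I-e\otimes e),\qquad \alpha=\frac r{r-1},\qquad \beta=\frac1{1-1/r-\vartheta},
\end{equation}
and $1<\alpha<\beta$ when $\vartheta>0$. The three envelopes commute with this change of variables, so it suffices to study $W$. The minimizing $m$ in \eqref{eq:W} is the director pulled back to the reference configuration.

Another common model adds to the ideal energy a neo-Hookean term with a preferred natural state \cite{DT09}. It is also of the form \eqref{eq:W}. Unless stated otherwise, $M$ is now an \emph{arbitrary} symmetric matrix with $M\succ I$. All envelopes of $W$ are $+\infty$ outside $SL(3)$.

\section{Effective energy}\label{sec:eff}

\subsection{Effective energy}

For $D\ge0$ and $\Lambda>0$ let
\begin{equation}\label{eq:phi}
\varphi(D,\Lambda)=\min_{x>0}\Big\{x+2\sqrt{D+\Lambda/x}\Big\}.
\end{equation}
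The minimizer $x$ is the unique positive root of $Dx^4+\Lambda x^3=\Lambda^2$, so $\varphi$ is smooth. We keep the letter $x$ for this root, and put $R=\sqrt{D+\Lambda/x}$ and $\gamma=1/(xR)$. Then
\begin{equation}\label{eq:scal}
\Lambda=x^2R,\qquad D=R(R-x),\qquad \varphi=x+2R,\qquad \partial_D\varphi=1/R,\qquad\partial_\Lambda\varphi=\gamma .
\end{equation}
For symmetric matrices $A$ and $K$ define
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda(A,K)&=\det A-A:K-\lambda_{\max}(\cof A-K)\\
&=\min_{|m|=1}\big\{\det(A-m\otimes m)-(A-m\otimes m):K\big\}.
\end{aligned}
\end{equation}
Finally, let
\begin{gather*}
\calD=\{(A,K):\ I\prec A\preceq M,\ K\succeq0,\ \Lambda(A,K)>0\},\\
J_{A,K}(F)=F^TF:(M-A)+\varphi\big(|(\cof F)K^{1/2}|^2,\Lambda(A,K)\big).
\end{gather*}
The set $\calD$ contains $(M,0)$.

\begin{theorem}\label{th:main}
Let $M\succ I$ and let $W$ be as in \eqref{eq:W}. For every $F\in SL(3)$,
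\begin{equation}\label{eq:main}
W^{pc}(F)=W^{qc}(F)=W^{rc}(F)=\We(F):=\max_{(A,K)\in\calD}J_{A,K}(F).
\end{equation}
Every maximizer has $\rank K\le1$. Moreover, $F$ is the barycenter of a laminate of order at most two, each of whose atoms $G$ satisfies $W(G)=\We(F)$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:max} and \ref{lem:opt} show that the maximum is attained and that $\rank K\le1$. Lemma \ref{lem:lower} gives $\We\le W^{pc}$. Lemma \ref{lem:lam} gives a laminate of order at most two on whose atoms $W\le\We(F)$. Together with \eqref{eq:MS}, this yields
\[
\We\le W^{pc}\le W^{qc}\le\We,\qquad \We\le W^{pc}\le W^{rc}\le\We .
\]
The average of $W$ over the laminate is at least $W^{rc}(F)$, so $W=\We(F)$ on each atom.
\end{proof}

\subsection{Step 1: Polyconvex bounds, or $\We\le W^{pc}$}

\begin{lemma}\label{lem:lower}
Let $(A,K)\in\calD$. Then $J_{A,K}$ is polyconvex and $J_{A,K}\le W$.

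Suppose further that $K=k\otimes k$ and $J_{A,K}(G)=W(G)$. Let $C=G^TG$, let $m$ be a minimizer in \eqref{eq:W}, and let $N=A-m\otimes m$. Then $m$ is a minimizer in \eqref{eq:Lambda}, and
\begin{equation}\label{eq:eq}
N=R\,C^{-1}-R^{-1}\,C^{-1}k\otimes C^{-1}k,\qquad C=\gamma(\cof N-K),\qquad N:K=xD,
\end{equation}
where $x,R,\gamma$ correspond to $D=k\cdot C^{-1}k$ and $\Lambda(A,K)$.
\end{lemma}

\begin{proof}
By \eqref{eq:scal}, the derivative of $d\mapsto\varphi(d^2,\Lambda)$ on $[0,\infty)$ is $2d/R=2\sqrt{1-x^3/\Lambda}$. It is nonnegative and strictly increasing, because $x$ decreases strictly with $D$. Hence $p\mapsto\varphi(|p|^2,\Lambda)$ is strictly convex on any Euclidean space. Since $M-A\succeq0$, the function $J_{A,K}$ is polyconvex.

Let $G\in SL(3)$, and define $C$, $m$ and $N\succ0$ as in the statement. Put $D=C^{-1}:K$ and $\Lambda=\Lambda(A,K)$. Let $x_1\ge x_2\ge x_3$ be the eigenvalues of $C^{1/2}NC^{1/2}$. Then $N\succeq x_3C^{-1}$, so
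\[
x_1x_2x_3=\det N\ge N:K+\Lambda\ge x_3D+\Lambda .
\]
It follows that
\[
C:N=x_1+x_2+x_3\ge x_3+2\sqrt{D+\Lambda/x_3}\ge\varphi(D,\Lambda).
\]
As $W(G)=C:(M-A)+C:N$, we obtain $W(G)\ge J_{A,K}(G)$.

Equality requires $x_3=x$, $x_1=x_2=R$, $\det N=N:K+\Lambda$ and $(N-xC^{-1})K=0$. Let $K=k\otimes k$. If $k=0$, then $R=x$. Otherwise $C^{-1/2}k$ is an eigenvector of $C^{1/2}NC^{1/2}$ for the eigenvalue $x$, and its squared length is $D=R(R-x)$. In both cases we get the first identity in \eqref{eq:eq}. The second follows by inversion, using $\det N=xR^2$. The third follows from $(N-xC^{-1})K=0$.
\end{proof}

\subsection{Step 2: The best bound}

We fix $F\in SL(3)$ and write $C=F^TF$.

\begin{lemma}\label{lem:max}
The function $(A,K)\mapsto J_{A,K}(F)$ attains its maximum on $\calD$.
\end{lemma}

\begin{proof}
Let $(A,K)\in\calD$, and write $N_m=A-m\otimes m$ for $|m|=1$. The matrix $N_m^{1/2}KN_m^{1/2}\succeq0$ has trace less than $\det N_m$. Hence $K\preceq\cof N_m$ for all $m$, and $\calD$ is bounded. Completing $m$ to an orthonormal basis $m,m',m''$, we also find
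\begin{equation}\label{eq:one}
\Tr(\cof N_m-K)\ge m\cdot(\cof N_m-\cof N_{m'})m=m''\cdot Am''>1 .
\end{equation}
For $0<\varepsilon<1/2$ put $A_\varepsilon=(1-\varepsilon)A+\varepsilon M$ and $K_\varepsilon=(1-\varepsilon)^2K$. Then $A_\varepsilon-m\otimes m=(1-\varepsilon)N_m+\varepsilon(M-m\otimes m)$. All terms in the expansion of its determinant are nonnegative. Keeping the first two and using \eqref{eq:one}, we get
\[
\Lambda(A_\varepsilon,K_\varepsilon)\ge\varepsilon(1-\varepsilon)^2\min_{|m|=1}(\cof N_m-K):(M-m\otimes m)\ge c\,\varepsilon .
\]
Here and below, $c$ denotes positive constants depending only on $M$ and $F$. In particular $(A_\varepsilon,K_\varepsilon)\in\calD$.

For bounded $D$ and $\Lambda$ we have
\[
2\sqrt D+c\sqrt\Lambda\le\varphi(D,\Lambda)\le2\sqrt D+3\Lambda^{1/3}.
\]
The lower bound follows by treating $x\ge\sqrt\Lambda$ and $x<\sqrt\Lambda$ separately in \eqref{eq:phi}, and the upper bound from the subadditivity of the square root. With the bounded quantity $b=C:(M-A)+2\sqrt{C^{-1}:K}$, this gives
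\[
J_{A_\varepsilon,K_\varepsilon}(F)-J_{A,K}(F)\ge c\sqrt\varepsilon-\varepsilon b-3\Lambda(A,K)^{1/3}.
\]
Fixing $\varepsilon$ small, we see that $\Lambda$ stays away from zero along a maximizing sequence. A limit point has $A\succeq I$ and $\Lambda>0$. Then $\det(A-m\otimes m)>0$ for all unit $m$, so $A\succ I$ and the limit lies in $\calD$.
\end{proof}

For a maximizer $(A,K)$ we write $S=M-A$ and $\lambda=\lambda_{\max}(\cof A-K)$, and we denote by $E$ the corresponding eigenspace. The scalars $x,R,\gamma$ refer to $D=C^{-1}:K$ and $\Lambda=\Lambda(A,K)$. For a symmetric matrix $Q$ with $\Tr Q=1$ let
\begin{equation}\label{eq:H}
H=(\det A-Q:\cof A)\,A^{-1}+(\det A)\,A^{-1}QA^{-1}.
\end{equation}
By \eqref{eq:cof}, if $Q$ is an average of matrices $m\otimes m$, then $H$ is the corresponding average of $\cof(A-m\otimes m)$.

\begin{lemma}\label{lem:opt}
Let $(A,K)$ be a maximizer. There is $Q\succeq0$, with $\Tr Q=1$ and $\range Q\subset E$, such that
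\begin{align}
\Delta:=\gamma(H-K)-C\succeq0,&\qquad \Delta S=0,\label{eq:optA}\\
\Gamma:=A-Q-xC^{-1}\succeq0,&\qquad \Gamma K=0.\label{eq:optK}
\end{align}
Moreover, $K=k\otimes k$ for some $k\in\R^3$.
\end{lemma}

\begin{proof}
The number $\Lambda(A,K)$ is the minimum of $\det A-Q:\cof A-(A-Q):K$ over all $Q\succeq0$ of trace one. The minimizers form the compact convex set $\mathcal Q$ of those $Q$ with range in $E$. For fixed $Q$, the gradient of this expression is $H-K$ with respect to $A$, and $-(A-Q)$ with respect to $K$. By \eqref{eq:scal}, the one-sided derivative of $J_{A,K}(F)$ in a direction $(A',K')$ is therefore
\[
\min_{Q\in\mathcal Q}\big\{\Delta:A'-\gamma\,\Gamma:K'\big\}.
\]
The conditions $A\succ I$ and $\Lambda>0$ are open. So this derivative is nonpositive on the convex set $\{A'\preceq S,\ K'\succeq-K\}$. The expression in braces is affine in $Q$ and linear in $(A',K')$. By the minimax theorem, a single $Q\in\mathcal Q$ makes it nonpositive on the whole set. This gives \eqref{eq:optA} and \eqref{eq:optK}.

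Suppose that $\range K$ contains a plane, with unit normal $n$. On this plane the quadratic forms $A-Q$ and $xC^{-1}$ agree. Comparing their determinants gives $n\cdot\cof(A-Q)n=x^2\,n\cdot Cn$. Since $\cof$ is quadratic and vanishes on matrices of rank one, $\cof(A-Q)=H+\cof Q\succeq H$. By \eqref{eq:optA}, $H\succeq xR\,C$. Hence $x\ge R$, which contradicts $R(R-x)=D>0$.
\end{proof}

\subsection{Step 3: Lamination, or $W^{rc}\le\We$}

The geometry is contained in the following statement about an ideal nematic well. Part (i) uses the planar splitting of \cite{BJ92,DD02}, and laminates that preserve a family of planes were used in \cite{ACD07}. The new point is part (ii).

\begin{proposition}\label{prop:lam}
Let $\tau>0$, $k\in\R^3$, $\det F=\sqrt{1+\tau}$ and $C=F^TF$. Let $\calN$ be the set of all $G$ such that $\det G=\det F$ and $G^TG=I+y\otimes y$ for some $y\in\R^3$.
\begin{enumerate}
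\item[(i)] If $C\succeq I$, then $F$ is the barycenter of a laminate of order at most two whose atoms lie in $\calN$ and satisfy $(\cof G)k=(\cof F)k$. The order is at most one unless $C\succ I$.
\item[(ii)] Let $Q\succeq0$ with $\Tr Q=\tau$, and put $\Delta=I+Q-C$ and $\Delta'=(1+\tau)I-Q-\cof C$. Assume that $\Delta\succeq0$ and $\Delta'k=0$. If $k=0$, assume also that $\Delta'\succeq0$. Then $C\succeq I$, and the laminate in (i) can be chosen so that its atoms satisfy $y\in\range Q$ and $Gs=Fs$ for all $s\in\ker\Delta$.

If $C\succ I$, then $Q\succ0$, $\dim\ker\Delta\le1$, and $\Delta k\ne0$ unless $k=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $C'\succ0$ with $\det C'=1+\tau$ and eigenvalues $c_1\ge c_2\ge c_3$, let $T(C')=(2+\tau)I-C'-\cof C'$. This matrix has the eigenvectors of $C'$ and the eigenvalues
\begin{equation}\label{eq:T}
T_i=\frac{(c_i-1)(1+\tau-c_i)}{c_i}=3+\tau-\Tr C'-(c_j-1)(c_l-1),\qquad\{i,j,l\}=\{1,2,3\}.
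\end{equation}

\noindent Part 1: planar splitting. Let $\det G=\det F$, and suppose that $C'=G^TG$ has $c_3=1$, with unit eigenvector $z$. If $c_2=1$, then $G\in\calN$. Otherwise $T(C')=(c_1-1)(c_2-1)(I-z\otimes z)$. Take orthonormal vectors $a,n\perp z$. For each shear $G_t=G(I+t\,a\otimes n)$, the vector $z$ is an eigenvector of $G_t^TG_t$ with eigenvalue one. The function $|G_t|^2$ is a strictly convex quadratic in $t$, with value $3+\tau-(c_1-1)(c_2-1)$ at $t=0$. It equals $3+\tau$ at two points $t_-<0<t_+$, and there $G_t\in\calN$. The corresponding vectors $y_\pm$ span $z^\perp$, because two distinct rotations never differ by a matrix of rank one.

If $T(C')k\ne0$, we take $n$ parallel to this vector, and then $a\perp k$. If $T(C')k=0$, then $k$ is a multiple of $z$, and every choice of $n\perp z$ gives $a\perp k$.

\noindent Part 2: proof of (i). If $c_3=1$, apply Part 1. If $C\succ I$, shear $F$ along any pair $a\perp n$ of nonzero vectors with $a\perp k$. The determinant is constant and the norm tends to infinity. So the smallest singular value reaches one for some $t_-<0$ and some $t_+>0$. Apply Part 1 at both ends and use \eqref{eq:shear}.

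\noindent Part 3: in (ii), $C\succeq I$. Now $c_i$ are the eigenvalues of $C$, and $T=T(C)=\Delta+\Delta'$. In particular $Tk=\Delta k$. From $C\preceq I+Q$ we get $c_1\le1+\tau$. If $c_1=1+\tau$, then $Q$ has rank one and $\det(I+Q)=\det C$. Then $C=I+Q$ and there is nothing to prove. So let $c_1<1+\tau$, which implies $c_2>1$.

If $k=0$, then $\Delta'\succeq0$ gives $\cof C\preceq(1+\tau)I$, that is, $C\succeq I$. If $k\ne0$, we use \eqref{eq:T} and $\Tr\Delta=3+\tau-\Tr C$. In an eigenbasis of $C$,
\begin{equation}\label{eq:CS}
0\ge|\Delta k|^2-(\Tr\Delta)\,k\cdot\Delta k=-\det(C-I)\sum_ik_i^2\,\frac{1+\tau-c_i}{c_i}.
\end{equation}
Hence $\det(C-I)\ge0$, and again $C\succeq I$.

It follows that $0\preceq\Delta\preceq Q$. So $z\in\ker Q$ implies $z\in\ker\Delta$ and $|Fz|=|z|$. An atom with $Gz=Fz$ then has $y\cdot z=0$. Thus the condition $y\in\range Q$ follows from the condition on $\ker\Delta$. By \eqref{eq:shear}, it remains to choose all normals $n$ orthogonal to $\ker\Delta$.

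\noindent Part 4: the case $c_3=1$. If $Tk\ne0$, the normal in Part 1 is parallel to $Tk=\Delta k$, as required. Suppose that $Tk=0$. Then $\Delta z=0$. Indeed, either $k$ is a nonzero multiple of $z$, or $k=0$ and $0\preceq\Delta\preceq T$. As $\Tr\Delta=(c_1-1)(c_2-1)>0$, we can take $n\in\range\Delta\subset z^\perp$.

\noindent Part 5: the case $C\succ I$. Here $Q\succeq C-I\succ0$ and $T\succ0$, so $\Delta k=Tk\ne0$ for $k\ne0$. We claim that $\rank\Delta\ge2$. For $k\ne0$, rank at most one would give equality in \eqref{eq:CS}, whose right side is now negative. For $k=0$, the claim follows from $\Delta\preceq T\prec(\Tr\Delta)I$.

If $\ker\Delta=\{0\}$, we are done by Part 2. So let the unit vector $s$ span $\ker\Delta$. Then $s\cdot Tk=0$. We look for nonzero vectors $a\perp n$, with $a\perp k$ and $n\perp s$, such that $s\cdot T(G^TG)k=0$ for all shears $G=F(I+t\,a\otimes n)$. This suffices, since the second splitting in Part 2 can then be made with a normal orthogonal to $s$.

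Under the stated orthogonality conditions, $s\cdot T(G^TG)k=-t\,q$, where
\[
q=(n\cdot k)(s\cdot Ca)-(a\cdot s)(n\cdot(\cof C)k).
\]
We must solve $q=0$. This is trivial if $k=0$, so we normalize $|k|=1$. The vectors $s$ and $k$ are independent, because $T\succ0$. Put $c=s\cdot k$ and $\omega=s\cdot(k\times Cs)$. If $c=0$, take $a=s$; then $q$ is a linear function of $n\in s^\perp$ and has a nontrivial zero. If $\omega=0$, take $a=k\times s$ and $n=a\times s$. In the remaining case take
\[
a=k\times(C-\zeta I)s,\qquad n=a\times s,\qquad \zeta\in\R .
\]
Then $a\cdot s=\omega\neq0$, so $a\ne0$. Also $n\ne0$, since $a\perp k$ and $c\ne0$. Using $s\cdot Ca=\zeta\omega$, we find
\[
q/\omega=\big(k\times(C-\zeta I)s\big)\cdot\big((\cof C-\zeta I)k\times s\big).
\]
Let $p=s\cdot Qs>0$ and $h=k\cdot Qk>0$. Then $s\cdot Cs=1+p$ and $k\cdot(\cof C)k=1+\tau-h$. Moreover,
\[
(C-\zeta I)(\cof C-\zeta I)=(\zeta-1)(\zeta-1-\tau)I+\zeta T .
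\]
Lagrange's identity and $s\cdot Tk=0$ now give, with $\xi=\zeta-1$,
\[
q/\omega=(\tau-h-\xi)(p-\xi)-c^2\xi(\xi-\tau).
\]
This quadratic in $\xi$ has leading coefficient $1-c^2>0$. Its discriminant is
\begin{equation}\label{eq:disc}
\big(\tau(1-c^2)-p-h\big)^2-4c^2ph=\prod_\pm\Big(\tau|s\times k|^2-|\sqrt h\,s\mp\sqrt p\,k|^2\Big).
\end{equation}

We show that both factors are nonnegative. We have $Cs=s+Qs$ and $(\cof C)k=(1+\tau)k-Qk$, and the scalar product of these two vectors is $(1+\tau)c$. Therefore
\begin{equation}\label{eq:sQk}
s\cdot(\tau Q-Q^2)k=0 .
\end{equation}
Define
\[
u_\pm=\frac s{\sqrt p}\pm\frac k{\sqrt h},\qquad \theta_\pm=\tfrac14u_\pm\cdot Qu_\pm>0,\qquad w_\pm=\frac{Qu_\pm}{2\theta_\pm}.
\]
Then $u_+\cdot Qu_-=0$, $\theta_++\theta_-=1$, $w_\pm\cdot s=\sqrt p$ and $w_\pm\cdot k=\pm\sqrt h$. Bessel's inequality for the inner product given by $Q$ reads $Q\succeq\sum_\pm\theta_\pm w_\pm\otimes w_\pm$. Its trace gives
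\[
\theta_+(\tau-|w_+|^2)+\theta_-(\tau-|w_-|^2)\ge0 .
\]
By \eqref{eq:sQk}, the form $\tau Q-Q^2$ takes equal values on $u_+$ and $u_-$. Since $\theta_+-\theta_-=\theta_+^2-\theta_-^2$, this means that
\[
\theta_+^2(\tau-|w_+|^2)=\theta_-^2(\tau-|w_-|^2).
\]
Hence $|w_\pm|^2\le\tau$, and
\[
|\sqrt h\,s\mp\sqrt p\,k|=|w_\pm\times(s\times k)|\le\sqrt\tau\,|s\times k| .
\]
So \eqref{eq:disc} is nonnegative and $q=0$ has a real solution.
\end{proof}

\begin{lemma}\label{lem:lam}
Every $F\in SL(3)$ is the barycenter of a laminate of order at most two whose atoms $G$ lie in $SL(3)$ and satisfy $W(G)\le\We(F)$.
\end{lemma}

\begin{proof}
Let $(A,k\otimes k)$ be a maximizer, and take $Q$ from Lemma \ref{lem:opt}.

\noindent Part 1: change of variables. By \eqref{eq:optK}, $(A-Q):K=xD$. Hence
\[
X:=xR^2=\Lambda+xD=\det A-Q:\cof A,\qquad \gamma X=R .
\]
Let $f=(\cof F)k$ and $V=(I+\gamma f\otimes f)^{1/2}$. Define
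\begin{equation}\label{eq:star}
F_*=R^{-1/2}\,VFA^{1/2},\qquad k_*=A^{1/2}k,\qquad 1+\tau=\frac{\det A}X,\qquad Q_*=(1+\tau)A^{-1/2}QA^{-1/2}.
\end{equation}
Then $\Tr Q_*=\tau>0$ and $C_*=F_*^TF_*=R^{-1}A^{1/2}(C+\gamma K)A^{1/2}$. Since $1+\gamma D=R/x$, we have
\begin{equation}\label{eq:star2}
\det C_*=1+\tau,\qquad C_*^{-1}k_*=x\,A^{-1/2}C^{-1}k .
\end{equation}
By \eqref{eq:H} and \eqref{eq:optA},
\[
I+Q_*-C_*=R^{-1}A^{1/2}\Delta A^{1/2}\succeq0 .
\]
By \eqref{eq:optK} and \eqref{eq:star2}, $C_*^{-1}k_*=(I-Q_*/(1+\tau))k_*$. If $k=0$, then $R=x$, and \eqref{eq:optK} says that $C_*^{-1}\preceq I-Q_*/(1+\tau)$. Thus Proposition \ref{prop:lam}(ii) applies to $F_*,k_*,Q_*$.

Transport the resulting laminate by $G_*\mapsto G=R^{1/2}V^{-1}G_*A^{-1/2}$. We obtain a laminate with barycenter $F$. Its atoms satisfy $\det G=1$ and $(\cof G)k=f$. They also satisfy $GS=FS$, because $\range S\subset\ker\Delta$.

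\noindent Part 2: energy of the atoms. Let $G_*^TG_*=I+y\otimes y$, so that $|y|^2=\tau$. Put $m=A^{1/2}y/\sqrt{1+\tau}$ and $N=A-m\otimes m$. Then $m\in\range Q\subset E$, and $\det N=\det A/(1+\tau)=X$. As $G^Tf=k$, identity \eqref{eq:cof} gives
\[
G^TG+\gamma K=G^TV^2G=R\,A^{-1/2}(I+y\otimes y)A^{-1/2}=\gamma\cof N .
\]
Next, $(\cof G_*)k_*=(\cof F_*)k_*$ and \eqref{eq:star2} give
\[
N:K=k_*\cdot(G_*^TG_*)^{-1}k_*=k_*\cdot C_*^{-1}k_*=xD .
\]
Hence $\det N-N:K=\Lambda$, which means that $m\cdot(\cof A-K)m=\lambda$. Now $\lambda>0$, as one sees by testing with a vector orthogonal to $k$. Since $m\in E$, we conclude that $|m|=1$. So $m$ is admissible in \eqref{eq:W}, and by \eqref{eq:scal},
\begin{equation}\label{eq:energy}
W(G)\le G^TG:S+\gamma(\cof N-K):N=G^TG:S+3R-D/R=G^TG:S+\varphi(D,\Lambda).
\end{equation}
As $GS=FS$, the right side equals $J_{A,K}(F)=\We(F)$.
\end{proof}

\section{Uniaxial anisotropy and membranes}\label{sec:special}

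\subsection{The standard semisoft model}

Let $M=\alpha\,e\otimes e+\beta(I-e\otimes e)$ with $1<\alpha<\beta$, as in \eqref{eq:uni}. For $F\in SL(3)$, let $\rho=\rho(F)$ be the unique positive solution of
\begin{equation}\label{eq:rho}
\beta\rho^2-\sqrt{\alpha(\alpha-1)\rho}=(\beta-\alpha)\,|(\cof F)e|^2 .
\end{equation}
Let $\calL$ be the set of all $F\in SL(3)$ such that
\begin{equation}\label{eq:L}
F^TF\succeq\rho\,(I-e\otimes e)+\Big(\frac{\beta\rho}\alpha-\frac{\beta-\alpha}{\sqrt{\alpha(\alpha-1)\rho}}\Big)e\otimes e .
\end{equation}

\begin{theorem}\label{th:uni}
For every $F\in SL(3)$,
\begin{equation}\label{eq:closed}
W^{qc}(F)\ge2\beta\rho+\sqrt{\alpha(\alpha-1)/\rho},
\end{equation}
with equality if and only if $F\in\calL$. If $F\notin\calL$, then either $W^{qc}(F)=W(F)$, or $W^{qc}(F)$ is attained by a simple laminate of two shears $F(I+t_\pm v\otimes n)$ with $v\perp e$.
\end{theorem}

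\begin{proof}
Let $K_0=\beta(\beta-\alpha)\,e\otimes e$. Then $\cof M-K_0=\alpha\beta I$, so $\Lambda(M,K_0)=\alpha\beta(\alpha-1)$ and $E=\R^3$. By \eqref{eq:scal} and \eqref{eq:rho}, $R=\beta\rho$ and $x=\sqrt{\alpha(\alpha-1)/\rho}$. So the right side of \eqref{eq:closed} is $J_{M,K_0}(F)$. Condition \eqref{eq:L} reads $C+\gamma K_0\succeq RM^{-1}$, that is, $C_*\succeq I$ in the notation \eqref{eq:star}.

If equality holds in \eqref{eq:closed}, then $(M,K_0)$ is a maximizer, and $C_*\succeq I$ by Proposition \ref{prop:lam}(ii). Conversely, let $C_*\succeq I$. The identities \eqref{eq:star2} do not involve $Q$. They give $xD=k_*\cdot C_*^{-1}k_*\le M:K_0$, hence $X=\Lambda+xD<\det M$ and $\tau>0$. We apply Proposition \ref{prop:lam}(i). Since $S=0$ and $E=\R^3$, Part 2 of the proof of Lemma \ref{lem:lam} applies to the resulting laminate and gives equality in \eqref{eq:closed}.

Now let $F\notin\calL$, and consider the laminate of Lemma \ref{lem:lam} for a maximizer $(A,K)$. Suppose that $C_*\succ I$. Then $Q\succ0$, so $\cof A=\lambda I+k\otimes k$. Hence $A=a_0I-b\,\hat k\otimes\hat k$, with $b\ge0$ and $\hat k$ a unit vector of which $k$ is a multiple. The middle eigenvalue of
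\[
S=(\beta-a_0)I-(\beta-\alpha)e\otimes e+b\,\hat k\otimes\hat k
\]
is $\beta-a_0$. It vanishes, because $\rank S\le\dim\ker\Delta\le1$. Then $S\succeq0$ forces $\hat k=\pm e$ and $b\ge\beta-\alpha$, so $k\ne0$. If $b>\beta-\alpha$, then $\Delta e=0$, and $k_*$ lies in the kernel of $I+Q_*-C_*$. Proposition \ref{prop:lam} excludes this. Thus $(A,K)=(M,K_0)$ and $F\in\calL$, a contradiction.

So the laminate is trivial or simple. In the second case its atoms are $F(I+t_\pm v\otimes n)$, with $v=A^{1/2}a_*$ and $n=A^{-1/2}n_*$, where $a_*,n_*$ come from Part 1 of the proof of Proposition \ref{prop:lam}. These two vectors lie in the span of $y_\pm$, so $v\in E$ and $An\in E$. Also $v\perp k$, $v\perp n$ and $Sn=0$. It follows that $(\cof A)v=\lambda v$, that is, $Av=(\det A/\lambda)v$. Therefore $v\cdot Mn=v\cdot An=0$, which means that $(v\cdot e)(n\cdot e)=0$.

It remains to treat the case $n\perp e$. Then $An=Mn=\beta n$, so $n\in E$ and $\lambda\le\det A/\beta$. Hence $v\cdot Mv\ge v\cdot Av\ge\beta|v|^2$, and again $v\perp e$.
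\end{proof}

\begin{remark}
The region $\calL$ has nonempty interior in $SL(3)$. Indeed, for $F^TF=d\,(I-e\otimes e)+d^{-2}e\otimes e$, inequality \eqref{eq:L} is strict exactly when $\rho<d$ and $xd^2<\alpha$. By \eqref{eq:rho}, this is the nonempty range
\[
\frac{\alpha-1}\alpha<\rho^3<\frac{\alpha(\beta-1)^2}{(\alpha-1)\beta^2}.
\]
\end{remark}

\begin{remark}
Let $v\perp e$ be a unit vector, and take $A=M-(\beta-\alpha)v\otimes v$ and $K=0$. In the physical variables of Section \ref{sec:model}, the bound $J_{A,K}$ becomes
\[
\frac\mu2\Big((1-\alpha/\beta)|Fv|^2+3(\alpha/\beta)^{1/3}\Big).
\]
This is the classical energy along the semisoft plateau for a stretch in the direction $v$ \cite{VWT96,WT03}.
\end{remark}

\subsection{Membranes}

For $\tilde F\in\R^{3\times2}$ let $W_{2D}(\tilde F)=\inf_{c\in\R^3}W(\tilde F|c)$, and let $\delta=|\adj\tilde F|$ be the areal stretch. By \cite{CD06}, the energy density of a thin membrane is $W_{2D}^{qc}$. This function is finite and quasiconvex \cite[Lemma 3.1]{CD06}, hence rank-one convex. We write $Y^\flat$ for the upper left $2\times2$ block of a $3\times3$ matrix $Y$, and set
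\[
\calD_2=\{(A,K)\in\calD:\ (M-A)e_3=0,\ K=\kappa\,e_3\otimes e_3\text{ for some }\kappa\ge0\}.
\]
The next result extends \cite[Theorem 5.1]{CPB15} to anisotropic materials; compare also \cite{CDD02}. It covers imprinted directors that lie in the membrane or are normal to it.

\begin{theorem}\label{th:mem}
Suppose that $e_3$ is an eigenvector of $M$. Then, for all $\tilde F\in\R^{3\times2}$,
\[
W_{2D}^{pc}(\tilde F)=W_{2D}^{qc}(\tilde F)=W_{2D}^{rc}(\tilde F)=\max_{(A,K)\in\calD_2}\Big\{\tilde F^T\tilde F:(M-A)^\flat+\varphi\big(\kappa\delta^2,\Lambda(A,K)\big)\Big\}.
\]
\end{theorem}

\begin{proof}
The expression in braces is polyconvex in $\tilde F$ and equals $J_{A,K}(\tilde F|c)$ for every $c$. So it is a lower bound for all three envelopes. It remains to match it by a laminate.

Let $\tilde C=\tilde F^T\tilde F$ and $D=\kappa\delta^2$. The proof of Lemma \ref{lem:max} and the first paragraph of the proof of Lemma \ref{lem:opt} apply within $\calD_2$. They give a maximizer and a matrix $Q$ as before, such that
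\[
\Delta:=\gamma H^\flat-\tilde C\succeq0,\qquad\Delta S^\flat=0,\qquad \delta_*^2:=(A-Q)_{33}/x\ge\delta^2 ,
\]
with $\delta_*=\delta$ if $\kappa>0$.

Let $\Sigma$ be the set of unit vectors $m\in E$ with $m_3^2=Q_{33}$. For $m\in\Sigma$ and $N=A-m\otimes m$, we have $N:K=xD$ and $\det N=xR^2$. Therefore $C_m=\gamma(\cof N-K)$ is positive definite, $\det C_m=1$, and $\det C_m^\flat=\delta_*^2$. As in \eqref{eq:energy},
\begin{equation}\label{eq:mem}
W_{2D}(\tilde G)\le\tilde G^T\tilde G:S^\flat+\varphi(D,\Lambda)\qquad\text{whenever }\tilde G^T\tilde G=C_m^\flat,\ m\in\Sigma .
\end{equation}
The matrices $A$ and $K$ are block diagonal. So $E$ splits accordingly, and diagonalizing $Q^\flat$ exhibits $\bar C=\gamma H^\flat$ as a convex combination of matrices $C_m^\flat$, $m\in\Sigma$. By Minkowski's determinant inequality, $\det\bar C\ge\delta_*^2$, with equality only if these matrices all coincide. Choose $C'$ on the segment from $\tilde C$ to $\bar C$ with $\det C'=\delta_*^2$.

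We first wrinkle, as in \cite{Pip86}. If $b$ is a unit vector orthogonal to the range of $\tilde G$, splitting $\tilde G$ into $\tilde G\pm b\otimes n$ adds $n\otimes n$ to $\tilde G^T\tilde G$. Two such splittings, with $n\in\range\Delta$, lead from $\tilde F$ to atoms with $\tilde G^T\tilde G=C'$. If $C'=\bar C$, then $C'$ is one of the $C_m^\flat$ and we stop.

Otherwise $\det\bar C>\delta_*^2$, so the $C_m^\flat$ do not all coincide. Then $e_3^\perp\subset E$, and $A^\flat$ is a multiple of the identity. By \eqref{eq:cof}, the $C_m^\flat$ are all the symmetric matrices with certain fixed eigenvalues $c_+>c_-$, where $c_+c_-=\delta_*^2$. Since $C'\preceq\bar C\preceq c_+I$, we have $\Tr C'\le c_++c_-$. Take $0\ne n\in\range\Delta$. The shears $\tilde G(I+t\,n^\perp\otimes n)$ preserve the areal stretch, and their squared norm equals $c_++c_-$ at two values $t_-\le0\le t_+$. We split once more.

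In both cases all atoms are as in \eqref{eq:mem}. All normals lie in $\range\Delta$, so $\tilde GS^\flat=\tilde FS^\flat$. Hence $W_{2D}$ is at most the asserted maximum on each atom.
\end{proof}

\section{Characterization of fine-scale features}\label{sec:char}

We return to three dimensions and general $M$. Call a compactly supported probability measure $\nu$ on $SL(3)$ \emph{optimal for $F$} if
\[
\int G\,d\nu=F,\qquad\int\cof G\,d\nu=\cof F,\qquad\int W\,d\nu=\We(F).
\]
This includes the laminate of Theorem \ref{th:main}, and every homogeneous $W^{1,\infty}$ gradient Young measure with barycenter $F$ and least energy.

\begin{theorem}\label{th:char}
Let $(A,k\otimes k)$ be a maximizer in \eqref{eq:main}, with $S,E,\lambda,D,x,\gamma$ as in Section \ref{sec:eff}. Let $\nu$ be optimal for $F$. Let $G\in\supp\nu$, and let $m$ be a minimizer in \eqref{eq:W} for $G$. Then:
\begin{enumerate}
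\item $GS=FS$ and $(\cof G)k=(\cof F)k$;
\item $m\in E$, $(k\cdot m)^2=k\cdot Ak-xD$, and $G^TG=\gamma\big(\cof(A-m\otimes m)-k\otimes k\big)$;
\item $W(G)=\We(F)$ and $\lambda_M(G)^2=\gamma\lambda$.
\end{enumerate}
\end{theorem}

Thus the energy density and the stretch along the director do not vary between domains. For the uniaxial model and $F\in\calL$, the vector $k$ is parallel to $e$. The material planes normal to $e$ then stay parallel throughout the microstructure, and all have the same areal stretch. The director $Gm/|Gm|$ makes a fixed angle with their normal $(\cof F)e$. This is the kinematics of a smectic-C elastomer.

Where \eqref{eq:L} is strict, no simple laminate is optimal. Indeed, in the variables \eqref{eq:star} its two atoms would lie in $\calN$. They would preserve the length of a common vector, which is incompatible with $C_*\succ I$.

\begin{proof}[Proof of Theorem \ref{th:char}]
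We follow the equality analysis of \cite[Section 6]{CPB15}. By Lemma \ref{lem:lower} and Jensen's inequality,
\[
\We(F)=\int W\,d\nu\ge\int J_{A,K}\,d\nu\ge J_{A,K}(F)=\We(F),
\]
so both inequalities are equalities. The two terms of $J_{A,K}$ are strictly convex functions of $GS^{1/2}$ and $(\cof G)k$, respectively. This gives the first assertion. In particular, $D$ and $J_{A,K}$ are constant on $\supp\nu$. We also have $W=J_{A,K}$ there, so the second assertion follows from \eqref{eq:eq}. Finally, $\lambda_M(G)^2=|Gm|^2=\gamma\,m\cdot(\cof A-K)m=\gamma\lambda$.
\end{proof}

\section{State of stress}\label{sec:stress}

For an incompressible material the Cauchy stress is determined up to a pressure. In a domain with deformation gradient $G$ and reference director $m$, it is $2G(M-m\otimes m)G^T$.

\begin{theorem}\label{th:stress}
The effective energy $\We$ is differentiable on $SL(3)$. Let $(A,k\otimes k)$ be a maximizer for $F$, and put
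\begin{equation}\label{eq:stress}
\sigma=2F(M-A)F^T-\frac2R\,(\cof F)k\otimes(\cof F)k .
\end{equation}
Then $\frac d{dt}\We(e^{tZ}F)\big|_{t=0}=\sigma:Z$ for every traceless $Z$. Moreover, for every $G$ and $m$ as in Theorem \ref{th:char},
\[
2G(M-m\otimes m)G^T=\sigma+2RI .
\]
\end{theorem}

So the effective stress is more than an average: up to a pressure, it is the stress in each single domain. For the uniaxial model and $F\in\calL$,
\[
\sigma=-\frac{2(\beta-\alpha)}\rho\,(\cof F)e\otimes(\cof F)e .
\]
The stress is then equi-biaxial in the deformed planes normal to $e$, and these planes carry no shear traction, although they may be sheared. This is a three-dimensional counterpart of the equi-biaxial regime found for ideal membranes in \cite{CPB15}.

\begin{proof}[Proof of Theorem \ref{th:stress}]
As in \cite{BKK00}, we bound the envelope from above by perturbing an optimal microstructure. Let $\sum_j\theta_j\delta_{G_j}$ be the laminate of Theorem \ref{th:main}, and let $m_j$ be the corresponding minimizers in \eqref{eq:W}. For $P\in SL(3)$, the matrices $PG_j$ form a laminate with barycenter $PF$. Hence
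\[
J_{A,K}(PF)\le\We(PF)\le\sum_j\theta_j\,(PG_j)^T(PG_j):(M-m_j\otimes m_j).
\]
Both outer expressions are smooth in $P$, and they agree at $P=I$. So $\We$ is differentiable at $F$, with the same derivative as $J_{A,K}$. Formula \eqref{eq:stress} follows from $\partial_D\varphi=1/R$ and $\cof(e^{tZ}F)=e^{-tZ^T}\cof F$.

For the last assertion, the first identity in \eqref{eq:eq} and Theorem \ref{th:char} give
\[
G(A-m\otimes m)G^T=RI-R^{-1}(\cof F)k\otimes(\cof F)k,\qquad GSG^T=FSF^T .
\]
Adding these two identities completes the proof.
\end{proof}

\end{document}
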